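# A short proof of the atomic characterization of matrix-weighted variable Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Yang, Yuan and Zeng proved an atomic characterization of the Hardy space $H^{p(\cdot)}_W$, for a log-Hölder exponent $p(\cdot)$ and a matrix $\mathscr A_{p(\cdot),\infty}$ weight $W$. We give a short proof of their theorem in its full range. The atoms are obtained by grouping the terms of a Calderón reproducing formula along one stopping time, run on the dyadic cubes ordered by inclusion of their triples. The proof needs no Whitney decomposition, polynomial projection, convex-body reducing operator or density theorem.

## 1. Introduction

### Setting

Let $p=p(\cdot):\mathbb R^n\to(0,\infty)$ satisfy $p_-:=\inf p>0$ and be globally log-Hölder continuous:
$$|p(x)-p(y)|\le \frac{C}{\log(e+1/|x-y|)},\qquad |p(x)-p_\infty|\le\frac{C}{\log(e+|x|)}.$$
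Then $p_+:=\sup p<\infty$. Put $r=\min\{1,p_-\}$.

We write $|\cdot|$ for the Euclidean and operator norms. For a constant or variable exponent $\rho$, let $\|g\|_\rho$ be the Luxemburg quasi-norm of $|g|$. For a cube $Q$, with side length $\ell(Q)$, put
$$\langle g\rangle_{\rho,Q}=\frac{\|g\mathbf 1_Q\|_\rho}{\|\mathbf 1_Q\|_\rho},\qquad \mathcal M_\rho g(x)=\sup_{Q\ni x}\langle g\rangle_{\rho,Q},\qquad \mathcal M=\mathcal M_1.$$

A matrix weight $W$ is a locally integrable, almost everywhere positive definite $m\times m$ matrix function. It belongs to $\mathscr A_{p(\cdot),\infty}$ if
$$\frac1{|Q|}\int_Q\log\big\langle W(\cdot)W^{-1}(y)\big\rangle_{p,\lambda Q}\,dy\le C+d\log\lambda \tag{1}$$
holds for $\lambda=1$ and all cubes $Q$. Fix such a weight. Two of its indices enter the theorem.

- The upper dimension $d_W$ is the infimum of the $d>0$ for which (1) holds, with some $C$, for all $\lambda\ge1$ and all $Q$.
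- A reverse Hölder exponent is a number $\sigma>1$ such that
$$\langle WB\rangle_{\sigma p,Q}\lesssim\langle WB\rangle_{p,Q} \tag{2}$$
for all cubes $Q$ and all constant matrices, and hence all vectors, $B$.

Yang, Yuan and Zeng [16, Proposition 3.22 and Theorem 3.15] showed that $d_W<\infty$ and that (2) holds for a number $\sigma=r_W>1$. The theorem in [3] is stated with this $r_W$. We fix any $\sigma>1$ satisfying (2) and put
$$\sigma'=\frac{\sigma}{\sigma-1},\qquad s_0=\Big\lfloor d_W+n\Big(\frac1r-1\Big)\Big\rfloor.$$

For a Schwartz function $\Phi$, let $\Phi_t=t^{-n}\Phi(\cdot/t)$ and
$$\|\Phi\|_{\mathcal S_N}=\max_{|\gamma|\le N+1}\sup_x\,(1+|x|)^{N+n+1}|\partial^\gamma\Phi(x)|.$$
For $f\in(\mathcal S')^m$ define
$$M_Nf(x)=\sup|\Phi_t*f(x)|,\qquad M_{W,N}f(x)=\sup|W(x)\,\Phi_t*f(x)|,$$
where the suprema are over $t>0$ and $\|\Phi\|_{\mathcal S_N}\le1$. Both functions are measurable, because $(x,B)\mapsto M_N(Bf)(x)$ is lower semicontinuous. The space $H^{p(\cdot)}_{W,N}$ is defined by the quasi-norm $\|M_{W,N}f\|_p$.

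In [3], $H^{p(\cdot)}_W$ denotes this space for any integer $N>n/\alpha_W$. Here $\alpha_W$ is the supremum of the $\alpha\in(0,1]$ for which
$$\mathcal M_W^{(\alpha)}K(x)=\sup_{\text{balls }U\ni x}\Big(\frac1{|U|}\int_U|W(x)W^{-1}(y)K(y)|^\alpha\,dy\Big)^{1/\alpha} \tag{3}$$
satisfies $\|\mathcal M_W^{(\alpha)}K\|_p\lesssim\|K\|_p$ for all measurable functions $K$ whose values are closed absolutely convex subsets of $\mathbb C^m$. For such a set, $|K|=\sup_{z\in K}|z|$. This index appears only in Section 6.

A **$(p(\cdot),q,s)_W$-atom** on a cube $Q$ is a $\mathbb C^m$-valued function $a$ supported in $\overline Q$ such that $\int x^\gamma a(x)\,dx=0$ for $|\gamma|\le s$ and
$$\Big(\frac1{|Q|}\int_Q\big\|W(\cdot)a(x)\mathbf 1_Q(\cdot)\big\|_p^q\,dx\Big)^{1/q}\le1,$$
with the usual modification for $q=\infty$. Given numbers $\lambda_k$ and cubes $Q_k$, put
$$\Lambda_\tau=\bigg\|\Big(\sum_k\Big[\frac{|\lambda_k|}{\|\mathbf 1_{Q_k}\|_p}\Big]^\tau\mathbf 1_{Q_k}\Big)^{1/\tau}\bigg\|_p.$$

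**Theorem.** *Let $s\ge s_0$ be an integer. Let $N$ be an integer with $N>n/\alpha_W$ or $N\ge s_0$.*

*(i) Let $\max\{1,\sigma'p_+\}<q\le\infty$, let $a_k$ be $(p(\cdot),q,s)_W$-atoms on cubes $Q_k$, and let $\lambda_k\in\mathbb C$ satisfy $\Lambda_r<\infty$. Then $\sum_k\lambda_ka_k$ converges in $H^{p(\cdot)}_{W,N}$ and in $(\mathcal S')^m$, and its sum $f$ satisfies $\|f\|_{H^{p(\cdot)}_{W,N}}\lesssim\Lambda_r$.*

*(ii) Every $f\in H^{p(\cdot)}_{W,N}$ is the sum, in both senses, of such a series with $q=\infty$, $\lambda_k\ge0$ and $\Lambda_r\lesssim\|f\|_{H^{p(\cdot)}_{W,N}}$.*

For $N>n/\alpha_W$ and $\sigma=r_W$, this is the main theorem of Chen, Yang, Yuan and Zeng [3, Theorem 4.3].

### Previous work

The classical atomic decomposition is due to Coifman [4] and Latter [11]. For scalar weights see [14], for variable exponents [6, 13], and for both together [10]. Bu, Chen, Yang and Yuan [1] treated constant $p\le1$ with matrix $A_p$ weights.

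To my knowledge, [3] contains the only previous proof of the theorem above. That proof first establishes the equivalence of five maximal quasi-norms and two density theorems. It then iterates a refined Whitney decomposition on level sets defined by convex-body reducing operators. Finally, it builds atoms from Calderón–Zygmund decompositions, using smooth partitions of unity and polynomial corrections between consecutive generations.

### What is new

The contribution is the proof of (ii), which rests on two observations.

1. The stopping time can be run for the order $3R\subset3Q$ instead of $R\subset Q$. The stopping cubes still satisfy a Carleson condition (Lemma 2). On each resulting tree, the reproducing formula telescopes at every point, apart from two end scales. Each tree therefore gives an $L^\infty$ atom directly.
2. The size of an atom on $3Q$ is measured by one matrix $A_{3Q}$. So it suffices to stop on the scalar function $M_N(A_{3Q}f)$.

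The construction applies to every $f$ in the space, and gives slightly more than (ii). The cubes are the triples of one Carleson family of dyadic cubes. The coefficients are explicit:
$$\lambda_Q=C\,\|\mathbf 1_{3Q}\|_p\,\langle M_{W,N}f\rangle_{r/2,\,3Q}.$$
The same decomposition satisfies $\Lambda_\tau\lesssim_\tau\|f\|_{H^{p(\cdot)}_{W,N}}$ for every $\tau>0$.

Several ideas are borrowed. Building atoms from a reproducing formula goes back to Calderón [2]; see also Wilson [15]. We use the formula and the telescoping idea of Dekel, Kerkyacharian, Kyriazis and Petrushev [7], who combine them with global level sets and Whitney covers ordered by size. Stopping at local heights is standard in sparse domination [12], and is applied to grand maximal functions in [3, 5]. Stopping conditions involving reducing matrices are familiar from matrix weight theory; see [9]. The duality arguments in Sections 4 and 5 are shortened forms of those in [3]. Section 6 is a standard Peetre-type estimate.

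No result proved in [3] is used. Apart from classical real analysis and the inequalities defining the indices in the theorem, we use only the scalar, unweighted facts (V1)–(V3) below. The proof in [3] uses these too.

## 2. Preliminaries

Unless stated otherwise, implicit constants depend only on $n,m,p,W$ and the fixed parameters.

We have $\||g|^a\|_\rho=\|g\|_{a\rho}^a$, so $\|\cdot\|_p^r$ is subadditive. Dominated convergence holds in $L^{p(\cdot)}$ because $p_+<\infty$.

Let $\mathcal P^{\log}$ be the class of exponents $\rho:\mathbb R^n\to[1,\infty]$ for which $1/\rho$ is globally log-Hölder continuous. For exponents in this class, the following facts are in [8].

**(V1)** If $1/\rho=1/\rho_1+1/\rho_2$, then $\|gh\|_\rho\lesssim\|g\|_{\rho_1}\|h\|_{\rho_2}$. Also $\|h\|_\rho\sim\sup\{\int|h|g:\ g\ge0,\ \|g\|_{\rho'}\le1\}$. See [8, Section 3.2].

**(V2)** $\|\mathbf 1_Q\|_\rho\sim|Q|^{1/\rho_Q}$, where $1/\rho_Q$ is the mean of $1/\rho$ over $Q$ [8, Theorem 4.5.7]. Hence Hölder's inequality also holds for the averages $\langle\cdot\rangle_{\rho,Q}$, uniformly in $Q$.

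**(V3)** If $\rho,\theta,\theta/\rho\in\mathcal P^{\log}$, $\rho$ is bounded and $\inf(\theta/\rho)>1$, then $\mathcal M_\rho$ is bounded on $L^{\theta(\cdot)}$ [8, Theorem 7.3.27]. The case $\rho=1$ is the maximal theorem [8, Theorem 4.3.8].

By taking powers, we see that $\mathcal M_{r/2}$ is bounded on $L^{p(\cdot)}$ and that
$$\langle g\rangle_{r,Q}\lesssim\langle g\rangle_{p,Q}\lesssim\langle g\rangle_{\sigma p,Q}. \tag{4}$$

Write $(f,\eta)$ for the action of $f$ on $\eta\in\mathcal S$. If $W(x_0)$ is invertible, the definition of $M_{W,N}$ gives
$$|(f,\eta)|\le|W^{-1}(x_0)|\;\|\eta(x_0-\cdot)\|_{\mathcal S_N}\;M_{W,N}f(x_0). \tag{5}$$

The next lemma is known [16]. We include its short proof.

**Lemma 1.** *For each cube $Q$ there is an invertible matrix $A_Q$ such that*
$$|A_QB|\sim\langle WB\rangle_{p,Q}\quad\text{for all vectors and matrices }B. \tag{6}$$
*Moreover, for $d>d_W$ and $\lambda\ge1$,*
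$$|A_{\lambda Q}A_Q^{-1}|\lesssim\lambda^d,\qquad\frac1{|Q|}\int_Q\log^+|A_QW^{-1}(y)|\,dy\lesssim1. \tag{7}$$

*Proof.* The function $\nu(z)=\langle Wz\rangle_{p,Q}$ is finite by (1), homogeneous, and positive for $z\ne0$. Also $\nu^r$ is subadditive. So $\{\nu\le1\}$ is a compact neighbourhood of $0$. Choose $z_1,\dots,z_m$ in it with $|\det(z_1,\dots,z_m)|$ maximal. Cramer's rule and subadditivity give
$$\max_i|c_i|\le\nu\Big(\sum_ic_iz_i\Big)\le m^{1/r}\max_i|c_i|.$$
Thus $A_Q=(z_1,\dots,z_m)^{-1}$ satisfies (6) for vectors, and then for matrices, column by column.

Let $w=|WA_Q^{-1}|$. Since $\log^+w\le w^r/r$, the mean of $\log^+w$ over $Q$ is bounded, by (4) and (6). Also
$$\log|A_{\lambda Q}A_Q^{-1}|\le\log|A_{\lambda Q}W^{-1}(y)|+\log^+w(y),$$
$$\log^+|A_QW^{-1}(y)|\le\log|A_QW^{-1}(y)|+\log^+w(y),$$
the second because $1\le|A_QW^{-1}(y)|\,w(y)$. Average both inequalities over $y\in Q$ and use (1) and (6). ∎

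## 3. The stopping lemma

Let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$, and let $\mathcal D=\bigcup_{j\in\mathbb Z}\mathcal D_j$. Distances in Sections 3 and 4 are taken in the maximum norm. For $R,Q\in\mathcal D$ write
$$R\preceq Q\iff 3R\subset3Q.$$
This is a partial order. Note that $R\subset Q$ implies $R\preceq Q$, and that $R\prec Q$ implies $\ell(R)<\ell(Q)$. For a given $R$, at most $3^n$ cubes $Q$ of each size satisfy $Q\succeq R$.

**Lemma 2.** *For each $Q\in\mathcal D$, let $E_Q$ be a measurable set with $|E_Q|\le|Q|/2$. Then there are an infinite family $\mathcal C\subset\mathcal D$ and a partition of $\mathcal D$ into "trees" $\mathcal T(Q)$, $Q\in\mathcal C$, such that:*

*(a) if $R\in\mathcal T(Q)$, then $R\preceq Q$ and $R\not\subset E_Q$;*

*(b) if $R\in\mathcal T(Q)$ and $R\preceq R'\preceq Q$, then $R'\in\mathcal T(Q)$;*

*(c) $\sum_{Q\in\mathcal C,\,Q\subset P}|Q|\le6\cdot4^n|P|$ for every $P\in\mathcal D$ (the Carleson condition).*

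*Proof.* Fix a total order on $\mathcal D$ in which smaller cubes come first. The word "first" refers to this order.

Call $Q$ *central* if $0\in\overline{3Q}$. There are $4^n$ central cubes of each size, and all sufficiently large dyadic ancestors of a given cube are central. A noncentral $Q$ satisfies $\operatorname{dist}(0,3Q)\ge\ell(Q)$. Hence, for each $R$, only finitely many noncentral cubes satisfy $Q\succ R$. By induction on their number, the following rules define $\mathcal C$.

- Every central cube belongs to $\mathcal C$.
- If $R$ is noncentral, let $\pi(R)$ be the first $Q\in\mathcal C$ with $Q\succ R$. Then $R\in\mathcal C$ if and only if $R\subset E_{\pi(R)}$.

Put $R$ in $\mathcal T(Q)$ when $Q$ is the first cube of $\mathcal C$ with $Q\succeq R$. If $R\in\mathcal C$, this cube is $R$ itself, and $R\not\subset E_R$ because $|E_R|<|R|$. Otherwise it is $\pi(R)$, and $R\not\subset E_{\pi(R)}$. This proves (a). Property (b) holds because every cube $\succeq R'$ is also $\succeq R$.

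For (c), we use the following observation.

> $(*)$ For each $h>0$, the noncentral cubes $R\in\mathcal C$ with $\ell(R)\le h<\ell(\pi(R))$ are pairwise disjoint.

Indeed, if $R\subsetneq R'$ were two of them, then $R'\succ R$ and $R'\in\mathcal C$ would give $\ell(\pi(R))\le\ell(R')\le h$.

Fix $P$ and $\varepsilon>0$. Let $\mathcal C'$ consist of the $R\in\mathcal C$ with $\varepsilon\le\ell(R)\le\ell(P)$ and $3R\cap P\ne\emptyset$. This is a finite family of cubes contained in $3P$. We split $\Sigma=\sum_{R\in\mathcal C'}|R|$ into three parts.

- The central cubes contribute at most $2\cdot4^n|P|$.
- The noncentral cubes with $\ell(\pi(R))>\ell(P)$ are disjoint by $(*)$. They contribute at most $3^n|P|$.
- Every remaining cube has $\pi(R)\in\mathcal C'$. Those with $\pi(R)=Q$ lie in $E_Q$ and are disjoint, by $(*)$ with $h=\ell(Q)/2$. So the remaining cubes contribute at most $\Sigma/2$.

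Thus $\Sigma\le6\cdot4^n|P|$. Let $\varepsilon\to0$. ∎

As usual, (c) implies that for every measurable $H\ge0$,
$$\sum_{Q\in\mathcal C}|Q|\inf_QH\le6\cdot4^n\int H. \tag{8}$$
To see this, take a finite subfamily of $\mathcal C$. Its cubes with $\inf_QH>t$ have total measure at most $6\cdot4^n|\{H>t\}|$, by (c) applied to the maximal ones. Now integrate in $t$.

## 4. The decomposition

**Proposition 3.** *Let $N,s\ge0$ be any integers, let $f\in H^{p(\cdot)}_{W,N}$, and put*
$$F=M_{W,N}f,\qquad\mu_Q=\langle F\rangle_{r/2,\,3Q}.$$
*There are an infinite Carleson family $\mathcal C\subset\mathcal D$ and functions $b_Q$, $Q\in\mathcal C$, with vanishing moments up to order $s$, such that*
$$|A_{3Q}b_Q|\lesssim\mu_Q\mathbf 1_{3Q},\qquad(f,\eta)=\sum_{Q\in\mathcal C}(b_Q,\eta)\quad(\eta\in C_c^\infty).$$
*The series converges absolutely. Moreover, for every $\tau>0$,*
$$\Big\|\Big(\sum_{Q\in\mathcal C}\mu_Q^\tau\mathbf 1_{3Q}\Big)^{1/\tau}\Big\|_p\lesssim_\tau\|F\|_p. \tag{9}$$

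*Proof.* **Step 1. The pieces.** Let $S=s+N+n+1$. Fix $\varphi\in C_c^\infty$, supported in $[-\frac14,\frac14]^n$, with $\int\varphi=1$ and $\int x^\gamma\varphi=0$ for $1\le|\gamma|\le S$. A suitable polynomial times a nonnegative bump function will do. Put
$$\varphi_j=2^{jn}\varphi(2^j\cdot),\qquad\psi_j=\varphi_{j+1}-\varphi_j,\qquad u_j=\varphi_j*f,\qquad v_j=\varphi_j*u_j.$$
Then $v_j\to f$ in $(\mathcal S')^m$ as $j\to\infty$, and
$$v_{j+1}-v_j=\psi_j*(u_j+u_{j+1})=\sum_{R\in\mathcal D_j}f_R,\qquad f_R:=\psi_j*\big[\mathbf 1_R(u_j+u_{j+1})\big]. \tag{10}$$
The moments of $\psi_j$, and hence those of $f_R$, vanish up to order $S$.

Say that $R$ is *near* $x$ if $\operatorname{dist}(x,R)\le\ell(R)/4$. Then $f_R(x)=0$ unless $R$ is near $x$. In particular, $f_R$ is supported in $3R$.

For every constant matrix $B$,
$$|Bu_j(y)|+|Bu_{j+1}(y)|\lesssim M_N(Bf)(x)\qquad\text{if }\operatorname{dist}(x,y)\le2^{1-j}. \tag{11}$$
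This holds because $u_j(y)$ and $u_{j+1}(y)$ have the form $\Phi_{2^{-j}}*f(x)$, where $\Phi$ is a translate of $\varphi_0$ or $\varphi_1$ by a vector in $[-2,2]^n$.

**Step 2. The pieces can be summed in any order.** We claim that for $\eta\in C_c^\infty$,
$$(f,\eta)=\sum_{R\in\mathcal D}(f_R,\eta),\quad\text{with absolute convergence}. \tag{12}$$
In this step constants may depend on $f$ and $\eta$. With $\check\psi_j=\psi_j(-\cdot)$, we have
$$\sum_{R\in\mathcal D_j}|(f_R,\eta)|\le I_j:=\int|u_j+u_{j+1}|\,|\check\psi_j*\eta|.$$

Let $j\ge0$. Applying (5) at a point where $F$ is finite and $W$ is invertible gives $|u_j|\lesssim2^{j(N+n+1)}$ on each compact set. The functions $\check\psi_j*\eta$ are supported in a fixed compact set, and are $O(2^{-j(S+1)})$ by Taylor's formula. Hence $I_j\lesssim2^{-j}$.

Let $j\le0$ and $P_j=[-2^{-j},2^{-j}]^n$. Let $z$ be any value of $u_j$ or $u_{j+1}$ on $P_j$. By (11) with $B=W(x)$, we have $|W(x)z|\lesssim F(x)$ for $x\in P_j$. By (6) and (4) on $P_0$, and then (2) on $P_j$,
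$$|z|\lesssim\|Wz\mathbf 1_{P_0}\|_{\sigma p}\le\|Wz\mathbf 1_{P_j}\|_{\sigma p}\lesssim\|\mathbf 1_{P_j}\|_p^{1/\sigma-1}\|F\|_p\lesssim2^{jn/(\sigma'p_+)}.$$
The last inequality uses $\|\mathbf 1_{P_j}\|_p\ge|P_j|^{1/p_+}$.

For sufficiently negative $j$, the functions $\check\psi_j*\eta$ and $\check\varphi_j*\eta$ are supported in $P_j$. Their $L^1$ norms are bounded. So $I_j$ and $(v_j,\eta)$ decay geometrically as $j\to-\infty$. Summing (10) over $j$ proves (12).

**Step 3. The stopping sets.** For $Q\in\mathcal D$ put
$$E_Q=\{x\in3Q:\ M_N(A_{3Q}f)(x)>\kappa^2\mu_Q\}.$$
Almost everywhere, $M_N(A_{3Q}f)\le|A_{3Q}W^{-1}|\,F$. So at almost every point of $E_Q$, either $|A_{3Q}W^{-1}|>\kappa$ or $F>\kappa\mu_Q$. By (7) and Chebyshev's inequality,
$$|E_Q|\le\Big(\frac C{\log\kappa}+\kappa^{-r/2}\Big)|3Q|\le\frac{|Q|}2$$
for a large constant $\kappa$, independent of $f$ and $Q$. Let $\mathcal C$ and $\mathcal T(Q)$ be given by Lemma 2.

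**Step 4. The sum over a tree is bounded.** Fix $Q\in\mathcal C$, write $A=A_{3Q}$, and consider the finite sums
$$b_Q^J=\sum_{R\in\mathcal T(Q),\ \ell(R)\ge2^{-J}}f_R.$$
They are supported in $3Q$ by (a), and their moments vanish up to order $s$. We show that
$$|Ab_Q^J(x)|\lesssim\mu_Q\quad\text{uniformly in }x\text{ and }J. \tag{13}$$

Fix $x$. Suppose that $R\in\mathcal T(Q)\cap\mathcal D_j$ is near $x$. By (a), $R$ contains a point of $3Q\setminus E_Q$. So (11) gives $|Au_j|+|Au_{j+1}|\lesssim\mu_Q$ on $3R$. The vectors $f_R(x)$, $v_j(x)$ and $v_{j+1}(x)$ are integrals of $u_j$ and $u_{j+1}$ over subsets of $3R$, against kernels of bounded $L^1$ norm. Therefore
$$|Af_R(x)|+|Av_j(x)|+|Av_{j+1}(x)|\lesssim\mu_Q. \tag{14}$$

Each $\mathcal D_j$ contains at least one and at most $2^n$ cubes near $x$. If $R\in\mathcal D_j$ and $R'\in\mathcal D_{j+1}$ are both near $x$, then $\operatorname{dist}(R,R')\le\frac34\ell(R')$. This distance is an integer multiple of $\ell(R')$, so it is zero. Since $2\ell(R')=\ell(R)$, it follows that $3R'\subset3R$. By transitivity, *any two cubes $R',R$ near $x$ with $\ell(R')<\ell(R)$ satisfy $R'\prec R$.*

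If no cube in the sum $b_Q^J$ is near $x$, then $b_Q^J(x)=0$. Otherwise, let $R_0\in\mathcal D_{j_0}$ be a largest such cube and $R_1\in\mathcal D_{j_1}$ a smallest. The scales $j_0$ and $j_1$ contribute at most $2^{n+1}$ nonzero terms, each controlled by (14).

If $j_0<j<j_1$, every $R\in\mathcal D_j$ near $x$ satisfies $R_1\prec R\prec R_0\preceq Q$, so it belongs to $\mathcal T(Q)$ by (b). By (10), these intermediate scales, if there are any, contribute exactly
$$\sum_{j_0<j<j_1}\big(v_{j+1}(x)-v_j(x)\big)=v_{j_1}(x)-v_{j_0+1}(x).$$
This is controlled by (14) for $R_1$ and $R_0$. So (13) holds.

By (12) and (13), $b_Q^J$ converges weak-$*$ in $L^\infty$ as $J\to\infty$. The limit $b_Q$ vanishes outside $3Q$, inherits the vanishing moments and the bound (13), and satisfies
$$(b_Q,\eta)=\sum_{R\in\mathcal T(Q)}(f_R,\eta).$$
Since the trees partition $\mathcal D$, (12) gives $(f,\eta)=\sum_{Q\in\mathcal C}(b_Q,\eta)$, with absolute convergence.

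**Step 5. The coefficients.** It suffices to prove (9) for $\tau\le r$. Let $\theta=(p/\tau)'$. Then $\theta\in\mathcal P^{\log}$, and $\inf\theta>1$ because $p_+<\infty$. For $g\ge0$ with $\|g\|_\theta\le1$, (8), (V1) and (V3) give
$$\int g\sum_{Q\in\mathcal C}\mu_Q^\tau\mathbf 1_{3Q}\le3^n\sum_{Q\in\mathcal C}|Q|\inf_Q\big[(\mathcal M_{r/2}F)^\tau\mathcal Mg\big]\lesssim\int(\mathcal M_{r/2}F)^\tau\,\mathcal Mg\lesssim\|F\|_p^\tau.$$
Duality yields (9). ∎

## 5. Proof of the theorem for $N\ge s_0$

### Part (i)

We may assume $q<\infty$, since an atom for $q=\infty$ is an atom for every finite $q$. By the definition of $s_0$, we can choose $d>d_W$ with
$$L:=n+s_0+1>d+n/r.$$
Define exponents $\theta$ and $\rho$ by
$$\frac1\theta=1-\frac rp,\qquad\frac1\rho=1-\frac r{\sigma p}-\frac rq.$$
Then
$$\frac1\rho-\frac1\theta\ge\delta:=\frac r{\sigma'p_+}-\frac rq>0.$$
Hence $1<\rho\le1/\delta$ and $\rho/\theta\le1-\delta$. The functions $1/\theta$, $1/\rho$ and $\rho/\theta$ are globally log-Hölder continuous. By (V3), $\mathcal M_\rho$ is bounded on $L^{\theta(\cdot)}$.

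Let $a$ be an atom on a cube $Q$ with centre $c_Q$. Put
$$\tilde a=\|\mathbf 1_Q\|_p\,A_Qa,\qquad h=M_N\tilde a,\qquad w=|WA_Q^{-1}|.$$
Then $M_{W,N}a\le wh/\|\mathbf 1_Q\|_p$, and $\langle\tilde a\rangle_{q,Q}\lesssim1$ by (6). Since $h\lesssim\mathcal M\tilde a$ and $q>1$, we have $\|h\|_q\lesssim|Q|^{1/q}$.

If $\|\Phi\|_{\mathcal S_N}\le1$ and $|\gamma|=s_0+1\le N+1$, then $|\partial^\gamma\Phi_t(z)|\le|z|^{-L}$ for all $t>0$. Subtracting from $\Phi_t(x-\cdot)$ its Taylor polynomial of degree $s_0$ at $c_Q$ therefore gives
$$h(x)\lesssim\big(\ell(Q)/|x-c_Q|\big)^L\qquad(x\notin2Q).$$
Let $U_1=2Q$ and $U_i=2^iQ\setminus2^{i-1}Q$ for $i\ge2$. The two bounds on $h$, together with (2) and Lemma 1, show that
$$\langle h\mathbf 1_{U_i}\rangle_{q,2^iQ}\lesssim2^{-iL},\qquad\langle w\rangle_{\sigma p,2^iQ}\lesssim|A_{2^iQ}A_Q^{-1}|\lesssim2^{id}.$$
For $g\ge0$, apply Hölder's inequality on each $2^iQ$ with exponents $\sigma p/r$, $q/r$ and $\rho$. Since $n+dr-Lr<0$, we obtain
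$$\int(wh)^rg\lesssim\sum_{i\ge1}2^{i(n+dr-Lr)}\,|Q|\,\langle g\rangle_{\rho,2^iQ}\lesssim\int_Q\mathcal M_\rho g.$$

Now let $G=\sum_k|\lambda_k|M_{W,N}a_k$. Since $r\le1$,
$$\int G^rg\lesssim\int\sum_k\Big[\frac{|\lambda_k|}{\|\mathbf 1_{Q_k}\|_p}\Big]^r\mathbf 1_{Q_k}\,\mathcal M_\rho g\lesssim\Lambda_r^r\,\|g\|_\theta.$$
By duality, $\|G\|_p\lesssim\Lambda_r$.

In particular, $G(x_0)<\infty$ at some point where $W(x_0)$ is invertible. By (5), $\sum_k|\lambda_k(a_k,\eta)|$ is bounded by a constant times $\|\eta\|_{\mathcal S_N}$. So the series converges in $(\mathcal S')^m$ to some $f$. For every finite index set $I$,
$$M_{W,N}\Big(f-\sum_{k\in I}\lambda_ka_k\Big)\le\sum_{k\notin I}|\lambda_k|M_{W,N}a_k\le G.$$
Taking $I=\emptyset$ gives the norm estimate. Dominated convergence gives unconditional convergence in $H^{p(\cdot)}_{W,N}$. ∎

### Part (ii)

Take the functions $b_Q$ of Proposition 3 and put
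$$\lambda_Q=C\mu_Q\|\mathbf 1_{3Q}\|_p,\qquad a_Q=b_Q/\lambda_Q.$$
If $\mu_Q=0$, then $b_Q=0$ and we put $a_Q=0$. By (6), for a large constant $C$, each $a_Q$ is a $(p(\cdot),\infty,s)_W$-atom on $3Q$. By (9), $\Lambda_\tau\lesssim_\tau\|f\|_{H^{p(\cdot)}_{W,N}}$ for every $\tau>0$.

By part (i), $\sum_Q\lambda_Qa_Q$ converges in $H^{p(\cdot)}_{W,N}$ and in $(\mathcal S')^m$, for any enumeration of $\mathcal C$. Its sum agrees with $f$ on $C_c^\infty$, so it equals $f$. ∎

## 6. The remaining values of $N$

It remains to treat $n/\alpha_W<N<s_0$. This case follows from the case $N=s_0$ and the next lemma.

**Lemma 4.** *If $n/\alpha_W<N\le N'$, then $\|M_{W,N}f\|_p\sim\|M_{W,N'}f\|_p$ for all $f\in(\mathcal S')^m$.*

*Proof.* Clearly $M_{W,N'}f\le M_{W,N}f$. For the converse, assume $M_{W,N'}f\in L^{p(\cdot)}$, and choose $\alpha>n/N$ for which the operator (3) is bounded. We use the notation of Step 1, which makes sense for every tempered distribution.

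Let $K(y)$ be the closed absolutely convex hull of the vectors
$$\mathbf 1_{\{|y-z|<2^{-j}\}}\,W(y)u_j(z),\qquad j\in\mathbb Z,\ z\in\mathbb Q^n.$$
These are countably many measurable functions of $y$, so $K$ is measurable. By (11) with $N'$ in place of $N$, we have $|K|\lesssim M_{W,N'}f$. Hence $G=\mathcal M_W^{(\alpha)}K$ satisfies $\|G\|_p\lesssim\|M_{W,N'}f\|_p$.

Let $x,z\in\mathbb R^n$. By continuity of $u_j$, we have $u_j(x-z)\in W^{-1}(y)K(y)$ for almost every $y$ in the ball $B(x-z,2^{-j})$. This ball lies in $B(x,|z|+2^{-j})$. Averaging in $y$ and using $n/\alpha<N$ gives
$$|W(x)u_j(x-z)|\le(1+2^j|z|)^N\,G(x). \tag{15}$$

Let $\|\Phi\|_{\mathcal S_N}\le1$ and $2^{-k}\le t<2^{1-k}$. By (10),
$$\Phi_t*f=(\Phi_t*\varphi_k)*u_k+\sum_{j\ge k}(\Phi_t*\psi_j)*(u_j+u_{j+1}).$$
Taylor's formula and the vanishing moments of $\psi_j$ give, for $j\ge k$,
$$|\Phi_t*\psi_j(z)|\lesssim2^{-(j-k)(N+1)}\,2^{kn}(1+2^k|z|)^{-N-n-1}.$$
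The function $\Phi_t*\varphi_k$ obeys the same bound with $j=k$. Combining these bounds with (15), we get
$$|W(x)\Phi_t*f(x)|\lesssim G(x)\sum_{j\ge k}2^{k-j}\int\frac{2^{kn}\,dz}{(1+2^k|z|)^{n+1}}\lesssim G(x).$$
Thus $M_{W,N}f\lesssim G$. This proves the lemma and completes the proof of the theorem. ∎

## References

[1] F. Bu, Y. Chen, D. Yang and W. Yuan, *Maximal function and atomic characterizations of matrix-weighted Hardy spaces with their applications to boundedness of Calderón–Zygmund operators*, arXiv:2501.18800.

[2] A.-P. Calderón, *An atomic decomposition of distributions in parabolic $H^p$ spaces*, Adv. Math. 25 (1977), 216–225.

[3] Y. Chen, D. Yang, W. Yuan and Z. Zeng, *Atomic characterization and its applications of matrix-weighted variable Hardy spaces*, arXiv:2605.20597.

[4] R. R. Coifman, *A real variable characterization of $H^p$*, Studia Math. 51 (1974), 269–274.

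[5] J. M. Conde Alonso, E. Lorist and G. Rey, *Cancellative sparse domination*, arXiv:2603.08446.

[6] D. Cruz-Uribe and L.-A. D. Wang, *Variable Hardy spaces*, Indiana Univ. Math. J. 63 (2014), 447–493.

[7] S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, *A new proof of the atomic decomposition of Hardy spaces*, arXiv:1409.0419.

[8] L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.

[9] M. Goldberg, *Matrix $A_p$ weights via maximal functions*, Pacific J. Math. 211 (2003), 201–220.

[10] K.-P. Ho, *Atomic decompositions of weighted Hardy spaces with variable exponents*, Tohoku Math. J. 69 (2017), 383–413.

[11] R. H. Latter, *A characterization of $H^p(\mathbb R^n)$ in terms of atoms*, Studia Math. 62 (1978), 93–101.

[12] A. K. Lerner, *A simple proof of the $A_2$ conjecture*, Int. Math. Res. Not. 2013, no. 14, 3159–3170.

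[13] E. Nakai and Y. Sawano, *Hardy spaces with variable exponents and generalized Campanato spaces*, J. Funct. Anal. 262 (2012), 3665–3748.

[14] J.-O. Strömberg and A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.

[15] J. M. Wilson, *On the atomic decomposition for Hardy spaces*, Pacific J. Math. 116 (1985), 201–207.

[16] D. Yang, W. Yuan and Z. Zeng, *Variable Muckenhoupt $A_\infty$ weights*, arXiv:2605.12941.
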